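\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EL}{\operatorname{EL}}

\title[Antiholomorphic maps and Green's function in every genus]{Equivariant antiholomorphic maps and Green's function on surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogdanov, Mamayusupov, Mukherjee and Schleicher used antiholomorphic dynamics to prove a conjecture of Lin and Wang on the regions of the upper half plane where the Green's function of a torus has a given number of critical points. We show that their picture is the first case of a classification that holds in every positive genus and for any number of poles. The gradient of a combination of Green's functions, perturbed by a holomorphic differential, defines an antiholomorphic map commuting with the deck group. We prove that the principal hyperbolic components of this family are cells, indexed by polygonal decompositions of the surface and parametrized by the shapes of convex Euclidean polygons. In particular, for one pole the regions with the maximal number of zeros are in bijection with the ideal triangulations of the punctured surface. For the Green's function itself, this proves the analogue of the Lin--Wang conjecture for the maximal regions on hyperelliptic surfaces of every genus.
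\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed Riemann surface of genus $\gamma\geq1$, with its flat metric of area one or its hyperbolic metric. The Green's function with pole $p$ solves
\[
\Delta G(\cdot,p)=-\delta_p+\frac1{|X|}.
\]
Its critical points are the equilibria in the field of a point charge with a neutralizing background. They are also the stagnation points of the flow around a point vortex. One would like to know how they depend on the surface.

For tori this is well understood. Lin and Wang \cite{LW} showed that there are three or five critical points, and conjectured a description of the corresponding regions in the upper half plane $\Hh$. Bergweiler and Eremenko \cite{BE} identified the critical points with the fixed points of an antiholomorphic map, following a method of \cite{KS,KN}. Bogdanov, Mamayusupov, Mukherjee and Schleicher \cite{BMMS} then studied the regions as hyperbolic components. They proved that each is simply connected with a unique center, and described its boundary. A different proof of the conjecture is in \cite{CKLW}. For the two-pole function $G(z+p)+G(z-p)$ on a torus, the maximal number of critical points is ten \cite{CFL1}, and the dependence on $p$ has been studied for rectangular and rhombic tori \cite{CFL2,CFLS}.

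The regions of \cite{BMMS} are arranged like the triangles and edges of the Farey tessellation. These label the ways of cutting a once-marked torus into two triangles or one quadrilateral. In higher genus, the ways of cutting a marked surface into polygons label the cells of the well-known decomposition of Teichm\"uller space \cite{Ha,Pe}. Our aim is to show that they also label hyperbolic components.

Fix a closed oriented surface $S$ of genus $\gamma\ge1$ and a set $P\subset S$ of $n\geq1$ points, and put
\[
N=2\gamma-2+n.
\]
A \emph{Green form} on a point $(X,p_1,\dots,p_n)$ of the Teichm\"uller space $\T(S,P)$ is a $(1,0)$-form
\begin{equation}\label{greenform}
\omega=|X|\sum_{i=1}^n c_i\,\partial G(\cdot,p_i)+\alpha,\qquad c_i\in\C\setminus\{0\},\quad \sum_i c_i=1,
\end{equation}
where $\alpha$ is a holomorphic differential. The space $\M$ of Green forms is an open subset of an affine bundle over $\T(S,P)$. It is a manifold of real dimension $4N$, on which the mapping class group of $(S,P)$ acts. For $n=1$ it is the Hodge bundle, and the Green's functions form the zero section.

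The zeros of $\omega$ are the fixed points of an antiholomorphic map $g_\omega$, defined on the universal cover of $X$ and commuting with the deck group (Section \ref{family}). We call $\omega$ \emph{principal} if every critical point of $g_\omega$ lies in a simply connected immediate basin of an attracting fixed point. The connected components of the set of principal forms are the \emph{principal hyperbolic components}. A \emph{center} is a form for which all critical points of $g_\omega$ are fixed. The dynamics on a basin of degree $d$ has a complete conformal invariant, which we call its \emph{shape}. It lies in the space $\mathcal P_{d+1}$ of strictly convex Euclidean $(d+1)$-gons with labeled sides, up to orientation-preserving similarity.

A \emph{polygonal decomposition} of $(S,P)$ is a cell decomposition of $S$ with vertex set $P$ in which every polygon has at least three sides, considered up to isotopy fixing $P$. It is \emph{admissible} if, in the universal cover of $S$, each polygon has distinct vertices and no two edges have the same pair of endpoints. For $n=1$ every polygonal decomposition is admissible (Lemma \ref{transitive}). Our main result is the following.

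\begin{theorem}[Classification of principal hyperbolic components]\label{main}
There is a bijection $T\mapsto H_T$ from the admissible polygonal decompositions of $(S,P)$ to the principal hyperbolic components of $\M$. Each $H_T$ is open, and the shapes of the basins define a homeomorphism
\[
H_T\longrightarrow\prod_{a}\mathcal P_{k(a)}\cong\mathbb R^{4N},
\]
where $a$ runs over the polygons of $T$ and $k(a)$ is the number of sides of $a$. Each $H_T$ has a unique center, at which all shapes are regular. The bijection and the homeomorphisms are equivariant under the mapping class group.
\end{theorem}

The triangulations have a meaning that does not refer to dynamics.

\begin{theorem}[Regions with the maximal number of zeros]\label{maximal}
The set of Green forms with $5N$ zeros, which is the largest possible number, is the disjoint union of the open cells $H_T$, where $T$ runs over the admissible triangulations of $(S,P)$.
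\end{theorem}

For one pole, there are thus $1$, $9$ and $1726$ such regions modulo the mapping class group in genus $1$, $2$ and $3$; see \cite{BV} for these numbers of triangulations.

On a torus the Green's function is singled out among Green forms by its symmetry under $z\mapsto-z$. The same happens on hyperelliptic surfaces. Let $\iota$ be an involution of $S$ whose quotient is a sphere, and let $P=\{p,\iota p\}$. Thus $n=1$ if $p$ is fixed by $\iota$, and $n=2$ otherwise. Let $\T^\iota\subset\T(S,P)$ be the fixed locus of $\iota$.

\begin{theorem}[Green's function on hyperelliptic surfaces]\label{hyperelliptic}
The subset of $\T^\iota$ on which $G(\cdot,p)+G(\cdot,\iota p)$ has the maximal number $5N$ of critical points is a disjoint union of open cells, one for each $\iota$-invariant triangulation of $(S,P)$. Each cell is parametrized by the shapes of $N$ Euclidean triangles. Modulo the centralizer of $\iota$, the cells correspond to the triangulations of a regular $(N+2)$-gon up to rotation.
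\end{theorem}

For $\gamma=n=1$ these are the five-point regions of \cite{BMMS}. For $\gamma=1$ and $n=2$ the theorem describes the ten-point locus of \cite{CFL1} over all tori and all $p$. It also applies to every surface of genus two.

We do not describe the boundaries of the components. Nor do we determine the topology of the intersection of $H_T$ with the zero section in the absence of symmetry, since that section is not expected to be preserved by quasiconformal surgery. There, Theorem \ref{maximal} gives only that each region of maximal Green's functions carries a canonical triangulation, and so has a finite stabilizer in the mapping class group.

The closest earlier result is in genus zero: Geyer \cite{Ge} and Lodge, Luo and Mukherjee \cite{LLM} classified critically fixed anti-rational maps by plane graphs. We take from them the use of Tischler graphs and the model map that reflects in the faces. Parametrizing hyperbolic components by Blaschke products is also a known technique \cite{NS,Mi2,BMMS}, and the bound $5N$ is the argument of \cite{KN,BE} in our setting.

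Two difficulties are specific to positive genus. First, our maps have infinite degree, so Thurston's characterization of rational maps does not provide the centers. We construct them from the conformal embedding theorem of Kahn, Pilgrim and Thurston \cite{KPT}, in the spirit of \cite{Th}. Second, for $\gamma\ge2$ surgery turns the Fuchsian deck group into a quasi-Fuchsian one. Returning to $\M$ is a fixed point problem on Teichm\"uller space, like the one for the skinning map of a hyperbolic $3$-manifold \cite{Mc2}. We solve it by proving a bounded image theorem.

Section \ref{family} introduces the maps and the shapes. Section \ref{graphs} attaches a polygonal decomposition to every principal form. In Section \ref{cells} we prove the bounded image theorem and deduce that the components are cells. Section \ref{centers} proves uniqueness and existence of centers, and Section \ref{conclusion} completes the proofs of the three theorems.

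\section{The family $g_\omega$, and Shapes of Basins}\label{family}

Write $X=\Omega/\Gamma$, where $\Omega=\C$ or $\Hh$, and let $\rho|dz|$ be the metric. Green forms are exactly the invariant forms $f\,dz$ that have simple poles over $p_1,\dots,p_n$ and satisfy $f_{\bar z}=\rho^2/4$ elsewhere. Hence the formula
\begin{equation}\label{defh}
f=\frac{\bar z-h}{4}\quad(\gamma=1),\qquad\qquad f=\frac1{z-h}-\frac1{z-\bar z}\quad(\gamma\geq2)
\end{equation}
defines a meromorphic function $h$ on $\Omega$. We set $g_\omega=\bar h$. Invariance of $\omega$ is equivalent to
\[
g_\omega\circ A=A\circ g_\omega\qquad(A\in\Gamma).
\]
For $\gamma\ge2$ this follows from the identity $A'(z)/(Az-Au)=1/(z-u)+A''(z)/2A'(z)$. In particular, $g_\omega$ is not constant.

The zeros of $\omega$ are the fixed points of $g_\omega$. The poles of $\omega$ are the poles of $h$ if $\gamma=1$, and the fixed points of $h$ if $\gamma\geq2$. The invariant differential $dh$, respectively $h'\,dz^2/(z-h)^2$, has divisor $\operatorname{Crit}(h)-2\sum p_i$. So $g_\omega$ has $2N$ critical points modulo $\Gamma$, counted with multiplicity.

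Surgery will lead us to a larger class. An \emph{equivariant map} is a non-constant antiholomorphic map $g:\Omega\to\Ch$ commuting with a marked group $\Gamma$ of one of two kinds. For $\gamma=1$, $\Gamma$ is a lattice and $\Omega=\C$. For $\gamma\geq2$, $\Gamma$ is a quasi-Fuchsian closed surface group with invariant components $\Omega$ and $\Omega^-$. We always write $X=\Omega/\Gamma$ and $E=\Ch\setminus\Omega$. An orbit ends when it enters $E$.

\begin{lemma}[Covering Property]\label{covering}
For an equivariant map, $g:g^{-1}(\Omega)\to\Omega$ is a branched covering: every point of $\Omega$ has a neighborhood on each of whose preimage components $g$ is proper. The same holds for non-constant holomorphic maps $\Omega\to\Ch$ commuting with $\Gamma$.
\end{lemma}

\begin{proof}
Take a compact set $L$ with $\Gamma L=\Omega$, and a compact neighborhood $L'\subset\Omega$ of it. Since $g$ is not constant, there is $\eta>0$ such that every continuum joining $L$ to $\partial L'$ has an image of spherical diameter at least $\eta$. All balls of a sufficiently small fixed radius, in the Euclidean or hyperbolic metric of $\Omega$, have spherical diameter less than $\eta$. A component of the preimage of such a ball has a translate that meets $L$, and this translate lies in $L'$. So the component is relatively compact in $\Omega$.
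\end{proof}

Consequently, the usual proof of Fatou's theorem applies \cite[\S\S 8, 10]{Mi1}: every cycle of immediate attracting or parabolic basins contains a critical point. Since $\Gamma$ acts freely, an immediate basin of a fixed point is disjoint from its translates, and embeds in $X$.

\begin{lemma}[Counting Zeros]\label{count}
A Green form has at most $5N$ zeros. Equality holds if and only if $g=g_\omega$ has $2N$ attracting fixed points modulo $\Gamma$.
\end{lemma}

\begin{proof}
Suppose $g^{\circ2}$ is the identity on a component $O$ of $g^{-1}(\Omega)$. By Lemma \ref{covering}, $g:O\to\Omega$ is then a bijection, with inverse $g$. This is impossible, because $g$ has critical points.

Near a neutral fixed point, we can therefore choose a coordinate in which $g(z)=\bar z+a\bar z^{k+1}+\cdots$ with $k\ge1$ and $a\neq0$ real. Indeed, an imaginary part of the first nonlinear coefficient is removed by a substitution $z\mapsto z+bz^{k+1}$. The index $i$ of $z-g(z)$ at such a point is $-1$, $0$ or $1$. It equals $1$ only if $k$ is even and $a<0$. In that case there are two $g$-invariant petals, so the point attracts two critical points.

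Attracting and repelling fixed points have index $1$ and $-1$. If $c(x)$ is the number of critical points in the immediate basins of $x$, we obtain $1+i(x)\le2c(x)$, with strict inequality at neutral points. The index of $\omega$ is $-i(x)$ at $x$ and $-1$ at each pole, and these indices add up to $2\gamma-2$. Thus $\sum i(x)=-N$, and the number of zeros is
\[
N+\sum_x\bigl(1+i(x)\bigr)\le N+2\cdot2N .
\]
The case of equality follows.
\end{proof}

\begin{lemma}[Poles]\label{poles}
Let $\Gamma$ be Fuchsian, and let $g=\bar h$ be an equivariant map that has critical points, but no critical values in $E$. Then every component of $g^{-1}(E)$ is a closed disc mapped homeomorphically onto $E$. It contains exactly one fixed point of $h$, and this fixed point is simple.
\end{lemma}

\begin{proof}
By Lemma \ref{covering}, $h$ maps each component $W$ of $h^{-1}(\Hh)$ conformally onto $\Hh$. We have $W\neq\Hh$, since $h$ has critical points. So the inverse $\psi:\Hh\to W$ strictly decreases hyperbolic distances in $\Hh$. If a non-trivial $A\in\Gamma$ preserved $W$, it would commute with $\psi$. For $x$ on the axis of $A$ we would get $d(\psi x,A\psi x)<d(x,Ax)$, which is absurd.

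Hence $W$ embeds in $X$, as the interior of a component of the compact bordered surface $g^{-1}(E)/\Gamma$. This component is a closed disc, so $\overline W$ is a compact disc in $\Hh$. It follows that $\psi$ has a unique fixed point, which is attracting.
\end{proof}

In other terms, $h$ is the developing map of a branched projective structure with Fuchsian holonomy, and the lemma concerns the decomposition of such structures studied in \cite{CDF}.

\begin{definition}
An equivariant map is \emph{principal} if the following conditions hold.
\begin{enumerate}
\item Every critical point lies in a simply connected immediate basin of an attracting fixed point.
\item The set $g^{-1}(E)$ has $n$ components modulo $\Gamma$, each mapped homeomorphically onto $E$.
\end{enumerate}
\end{definition}

For $g=g_\omega$, the second condition follows from the first. Conversely, a principal map whose group is a lattice or is Fuchsian defines a Green form by \eqref{defh}, with one pole in each component of $g^{-1}(E)/\Gamma$. For $\gamma\ge2$ both statements come from Lemma \ref{poles}.

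Let $U$ be an immediate basin of a principal map. The branched covering $g:U\to U$ has finitely many critical points. The preimage of a finite tree through its critical values is connected, and is therefore a finite graph. So $g:U\to U$ has finite degree $d\geq2$. A Riemann map conjugates it to an element of
\[
\B_d=\{\bar b:\ b\text{ a Blaschke product of degree }d,\ b(0)=0,\ b(1)=1\}.
\]
The normalization at $1$ marks one of the $d+1$ fixed points on the unit circle. The remaining zeros of $b$ identify $\B_d$ with the symmetric product $\operatorname{Sym}^{d-1}\D\cong\mathbb R^{2d-2}$.

The fixed points $\zeta_0=1,\zeta_1,\dots,\zeta_d$ of $\bar b$ on the circle are the solutions of $u=1$, where $u(z)=zb(z)$. The partial fraction expansion
\[
\frac{1+u(z)}{1-u(z)}=\sum_{j=0}^d t_j\frac{\zeta_j+z}{\zeta_j-z},\qquad t_j=\frac1{1+|b'(\zeta_j)|},
\]
shows that $u(0)=u'(0)=0$ is equivalent to $\sum t_j=1$ and $\sum t_j\zeta_j=0$. So the vectors $t_j\zeta_j$, in cyclic order, are the sides of a strictly convex polygon of perimeter one. Its similarity class is the \emph{shape} of $U$. Conversely, every such polygon defines $u$ by the same formula. Thus the shape is a homeomorphism $\B_d\to\mathcal P_{d+1}$. It sends $\bar z^d$ to the regular polygon, and a change of the marked fixed point relabels the sides cyclically.

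\section{Tischler Graphs of Principal Maps}\label{graphs}

We begin with a principal map $g$ that is \emph{critically fixed}, meaning that all its critical points are fixed. Let $V\subset X$ be the set of critical points, and put $Z=X\setminus V$. Let $Z'\subset Z$ be the set of points of $g^{-1}(\Omega)/\Gamma$ whose image lies in $Z$. Then $g:Z'\to Z$ is a covering.

The immediate basin $U_a$ of $a\in V$ has a B\"ottcher coordinate $w\in\D$, in which $g$ is $w\mapsto\bar w^{d}$ with $d=d_a$. It contains $d+1$ fixed rays. Put
\[
U_a^0=\{|w|<1/2\},\qquad K=X\setminus\bigcup_aU_a^0 .
\]
The set $K$ is compact and connected, and it contains its preimage.

\begin{lemma}[Expansion]\label{expansion}
Let $g$ be principal and critically fixed.
\begin{enumerate}
\item On $K\cap Z'$, the map $g$ expands the hyperbolic metric of $Z$ by a factor $\lambda>1$ that depends only on the diameter of $K$ in $Z$.
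\item The inverse B\"ottcher coordinates extend continuously to $\overline\D$. The part of a ray of $U_a$ that lies in $K$ has length at most $\frac{\lambda}{\lambda-1}\log d_a$.
\item Every fixed ray lands at a fixed point, and at most two land at the same point.
\item No essential simple closed curve $\beta\subset Z$, peripheral or not, has a preimage of degree one that is freely homotopic to $\beta^{\pm1}$ in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g$ is a local isometry from $Z'$ to $Z$. The inclusion $Z'\to Z$ contracts by a definite factor within bounded distance of $Z\setminus Z'$, and $K$ contains the subset $g^{-1}(E)/\Gamma$ of $Z\setminus Z'$. This gives (1).

A radial segment $2^{-1}\le|w|\le2^{-1/d}$ has length $\log d$ in the punctured basin, hence at most $\log d$ in $Z$. Its successive preimages shrink by the factor $\lambda$, which gives (2). For (3), note that $g$ reverses the cyclic order at the landing point.

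Suppose (4) fails. If $\beta$ is not peripheral, its geodesic lifts to a curve in $Z'$ that is homotopic to it and strictly shorter in $Z$. This is absurd. If $\beta$ surrounds $a\in V$, the preimage is homotopic to a small loop around a non-critical preimage of $a$. Such a loop is trivial in $Z$.
\end{proof}

Next we describe the surgery, which is the gluing of Blaschke products from \cite{Mc1}; see also \cite{BF}. Let $g$ be any principal map. Choose Riemann maps $\varphi_a:U_a\to\D$ of the immediate basins, equivariantly, so that they conjugate $g$ to maps $B_a^0\in\B_{d_a}$. Put
\[
\B=\prod_a\B_{d_a}\cong\mathbb R^{4N},
\]
the product being over the basins modulo $\Gamma$. (Every principal map that we consider has $2N$ critical points modulo $\Gamma$.)

Let $B=(B_a)\in\B$. The circle maps $B_a^0$ and $B_a$ are expanding, so they are conjugate by a unique orientation-preserving homeomorphism fixing $1$. It is quasisymmetric, locally uniformly in $B$, and depends continuously on $B$. Let $\theta_a$ be its Douady--Earle extension \cite{DE}. Define
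\[
F_B=(\theta_a\varphi_a)^{-1}\circ B_a\circ(\theta_a\varphi_a)\ \text{ on each }U_a,\qquad F_B=g\ \text{ elsewhere}.
\]
This map is anti-quasiregular. Indeed, outside compact subsets of the basins we can write $F_B=g\circ\kappa$, where $\kappa$ is a quasiconformal self-map of each basin with trivial ideal boundary values, and is the identity elsewhere. Such a $\kappa$ moves points a bounded hyperbolic distance. So it is a homeomorphism, and it is quasiconformal by the gluing lemma \cite[Lemma 2]{DH1}.

Let $\nu$ be a $\Gamma$-invariant Beltrami coefficient on $\Omega^-$; for $\gamma=1$ this datum is absent. Put $\nu$ on $\Omega^-$ and the coefficient of $\theta_a\varphi_a$ on $U_a$. Pull both back by the iterates of $g$, and extend by zero. The result is bounded away from $1$, and is invariant under $F_B$ and $\Gamma$. If $\Phi$ integrates it, then
\[
g_{B,\nu}=\Phi\circ F_B\circ\Phi^{-1}
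\]
is a principal map for the group $\Phi\Gamma\Phi^{-1}$, and its basins have the models $B_a$. We have $g_{B^0,0}=g$. For $B^*=(\bar z^{d_a})$, the map $g_{B^*,\nu}$ is critically fixed.

By Lemma \ref{expansion} applied to $g_{B^*,0}$, the maps $\varphi_a^{-1}$ extend continuously to $\overline\D$. The \emph{Tischler graph} $\G(g)\subset X$ is the union of the arcs $\varphi_a^{-1}([0,\zeta])$, where $\zeta$ runs over the fixed points of $B^0_a$ on the circle. It depends only on $g$. The graphs $\Phi(\G(g))$ and $\G(g_{B,\nu})$ differ by an isotopy supported in the basins. The complementary components of the graph are its \emph{faces}.

\begin{lemma}[Structure of the Graph]\label{structure}
Let $\omega$ be principal. Every repelling fixed point of $g_\omega$ is the endpoint of exactly two of the above arcs, which together form an edge of $\G(g_\omega)$. Every face is a disc containing exactly one pole, and the dual decomposition $T(\omega)$ is admissible. If $\omega$ is a center, then $g_\omega$ maps each lifted face homeomorphically onto the complement of its closure.
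\end{lemma}

\begin{proof}
There are no neutral fixed points. If there are $A$ attracting ones modulo $\Gamma$, the index count in Lemma \ref{count} gives $A+N$ repelling ones. Surgery preserves these numbers, so we may work with the critically fixed map $g=g_{B^*,0}$. It has $\sum(d_a+1)=2N+2A$ fixed rays. By Lemma \ref{expansion}(3), exactly two land at each repelling fixed point. The graph thus has $A$ vertices and $A+N$ edges, and the Euler characteristics of its faces add up to $2-2\gamma+N=n$.

Let $Q\subset\Omega$ be a lifted face, and let $\widehat Q$ be the bordered surface obtained by cutting along the graph. Glue two copies of $\widehat Q$, identifying a boundary point $x$ of the second with the point $g(x)$ of the first. Map the first copy to $\Ch$ by the inclusion and the second by $g$. We claim that this gives a local homeomorphism. There are no critical points in $Q$, and $g$ exchanges the two sides of every edge. At a corner, $\bar w^d$ maps a sector between consecutive fixed rays homeomorphically onto the complementary sector. This proves the claim.

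If the face is a disc, the double is a sphere, so the map is a homeomorphism. Then $Q$ is a Jordan domain and $g$ maps it homeomorphically onto $\Ch\setminus\overline Q$. In particular, $Q$ contains exactly one component of $g^{-1}(E)$. So at most $n$ faces are discs. By the Euler characteristic count, exactly $n$ are, and any other face is an annulus disjoint from $g^{-1}(E)$. The double of such an annulus would be a compact surface with a local homeomorphism to $\Omega/\Gamma_0$, where $\Gamma_0$ is cyclic or trivial. This is impossible, as $\Omega/\Gamma_0$ is connected and not compact.

It remains to exclude two lifted faces $Q,Q'$ sharing two edges. Join the repelling points on these edges by an arc in $Q$ and an arc in $Q'$. The first arc has a preimage in $Q'$ and the second has a preimage in $Q$, with the same endpoints. So the resulting loop has a preimage of degree one that is homotopic to it. The loop encloses a vertex, and hence is essential in $Z$. The length argument of Lemma \ref{expansion}(4), which does not use that the projection to $Z$ is simple, gives a contradiction.
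\end{proof}

The polygons of $T(\omega)$ correspond to the basins, and their sides correspond to the boundary fixed points of the Blaschke models. Distinct oriented edges of a polygonal decomposition are not isotopic. So $\omega$ assigns a well-defined shape, with labeled sides, to each polygon of $T(\omega)$.

\section{Cell Structure of Hyperbolic Components}\label{cells}

For $\gamma\geq2$ the group of $g_{B,\nu}$ is in general not Fuchsian. We will correct this by a choice of $\nu$. The key is the following estimate, in which nothing is assumed about $\Omega^-/\Gamma$.

\begin{lemma}[A Priori Bounds]\label{apriori}
Let $\gamma\geq2$. Let $g$ be a critically fixed principal map, all faces of whose Tischler graph are discs. Then the lengths of the fixed rays in the hyperbolic metric of $X$ are bounded in terms of $\gamma$ and the degrees $d_a$.
\end{lemma}

\begin{proof}
All constants below depend only on these data. It suffices to bound the injectivity radius of $Z$ from below on $K$. Indeed, $Z$ has fixed area and $K$ is connected, so the diameter of $K$ is then bounded. Lemma \ref{expansion} bounds the length of each ray within $K$, and the Schwarz lemma bounds its length within $U_a^0$ by $\log3$.

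Suppose that the injectivity radius is very small at $x\in K$. Then $x$ lies deep in a collar or a cusp of $Z$. Realize the corresponding annular cover of $Z$ as a straight subcylinder of $\C/2\pi i\mathbb Z$, and the universal cover as a vertical strip or half plane. A very long straight cylinder centered at $x$ embeds in $Z$.

We will use a consequence of Koebe's $1/4$-theorem: an injective conformal or anticonformal map from a disc of radius $r$ to $\C/2\pi i\mathbb Z$ has derivative at most $4\pi/r$ at the center. The injectivity radius of the punctured unit disc is bounded below on $|w|\ge1/2$. Hence there is a constant $C_0$ such that the following paths lift to paths of Euclidean length at most $C_0$: the circles $\partial U_a^0$, and the segment of a fixed ray between a point of $K$ and its preimage on the ray.

\smallskip
\noindent\textbf{Step 1: A long cylinder crossed by a ray.}\quad
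On each side of $x$ there is a long subcylinder that avoids all the circles $\partial U_a^0$. If both lay in the discs $U_a^0$, their core curves would bound discs not containing $x$, and $X$ would be a sphere. So one of them lies in $K$.

Every essential loop in this cylinder meets the Tischler graph, because the faces are discs. Hence an arc of the graph crosses the cylinder. This arc lies in at most two rays. After shortening the cylinder, we obtain
\[
Y=\{|\operatorname{Re}\zeta|<L\}/2\pi i\mathbb Z\subset K,
\]
with $L$ as large as we wish, crossed by a segment $J$ of a single fixed ray. Let $\widetilde J$ be a lift of $J$ to the strip $\widetilde Y$.

\smallskip
\noindent\textbf{Step 2: The cylinder is nearly invariant.}\quad
The branch of $g^{-1}$ that preserves the ray continues over $\widetilde Y$. Its image is a component $Y'$ of $g^{-1}(Y)$, which covers $Y$ with some degree $k\le\infty$. Lift this branch to an antiholomorphic map $\Psi$ from $\widetilde Y$ to the universal cover of $Z$, in such a way that
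\begin{equation}\label{near}
|\Psi(\zeta)-\zeta|\le C_0\qquad(\zeta\in\widetilde J).
\end{equation}
Modulo $2\pi i$, the map $\Psi$ is injective on discs of radius at most $\pi k$. Therefore
\[
|\Psi_{\bar\zeta}|\le\frac{4\pi}{\min(\pi k,L/2)}\qquad\text{on }|\operatorname{Re}\zeta|\le L/2.
\]
Apply \eqref{near} at two points with real parts $\pm L/2$. For large $L$, the derivative must be at least $1/2$ somewhere on the segment between them. So $k\le8$.

Consider a vertical segment of length $2\pi k$ that starts on $\widetilde J$ and has real part $s\in[-L/2,L/2]$. Its image stays within bounded distance of the starting point, and projects to a simple closed curve in $Y$. Hence $\Psi(\zeta+2\pi ik)=\Psi(\zeta)+2\pi ij$ with $|j|\le1$.

The antiholomorphic function $\Psi(\zeta)+(j/k)\bar\zeta$ is periodic, so its mean over such a segment does not depend on $s$. Since $\operatorname{Re}\Psi=s+O(1)$ on the segment, we get $(1+j/k)L=O(1)$. For large $L$ this forces $k=1$ and $j=-1$. Thus the core curve of $Y$ has a preimage of degree one that is homotopic to it, up to orientation. This contradicts Lemma \ref{expansion}(4).
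\end{proof}

\begin{lemma}[Fuchsian Normalization]\label{skinning}
Let $\gamma\geq2$, and let $g$ be a principal map, all faces of whose Tischler graph are discs. For every $B\in\B$ one can choose $\nu(B)$ so that $g_{B,\nu(B)}$ is M\"obius conjugate to a map with Fuchsian group. The normalized map and its group depend continuously on $B$. If the group of $g$ is Fuchsian, then $g_{B^0,\nu(B^0)}=g$.
\end{lemma}

\begin{proof}
We first show that $g_{B,\nu}$ depends only on the Teichm\"uller class of $\nu$. Suppose that $f$ is an equivariant quasiconformal self-map of $\Omega^-$ with trivial boundary values. The iterated preimages of $\Omega^-$ are disjoint discs, each mapped univalently onto $\Omega^-$. Pull $f$ back to all of them, and extend by the identity. By the gluing lemma, the result is quasiconformal. It commutes with the map and with the group, so the deformation defined by $f$ is trivial. Applying this to each $g_{B,\nu}$ proves the assertion.

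We can therefore define $\sigma_B:\T(S)\to\T(S)$ as follows. Given $Y$, choose $\nu$ so that the surface $\Omega^-/\Gamma$ of $g_{B,\nu}$ is the mirror image of $Y$, and let $\sigma_B(Y)$ be its surface $\Omega/\Gamma$. By Bers' simultaneous uniformization theorem, the group is conjugate to a Fuchsian group exactly when $\sigma_B(Y)=Y$. If we take Teichm\"uller coefficients for $\nu$, the Beltrami coefficient of the surgery varies continuously almost everywhere and is locally uniformly bounded away from $1$. So the normalized map $g_{B,\nu}$, its group and $\sigma_B(Y)$ are continuous in $(B,Y)$.

The map $\sigma_B$ strictly decreases Teichm\"uller distances. Indeed, the Teichm\"uller coefficient leading from $Y$ to $Y'\neq Y$ pulls back to a coefficient of the same norm leading from $\sigma_B(Y)$ to $\sigma_B(Y')$. The latter vanishes on the basins, so it is not extremal.

The image of $\sigma_{B^*}$ is relatively compact. This is because the maps $g_{B^*,\nu}$ all have the same marked graph, so Lemma \ref{apriori} bounds the length of any given closed curve on $\sigma_{B^*}(Y)$ independently of $Y$. For general $B$, the coefficients defining $g_{B,\nu}$ and $g_{B^*,\nu}$ differ only on the basins and their preimages. So the distance from $\sigma_B(Y)$ to $\sigma_{B^*}(Y)$ is bounded in terms of $B$ alone. Hence the image of $\sigma_B$ is relatively compact, locally uniformly in $B$.

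The function $d(Y,\sigma_B(Y))$ attains a minimum on the closure of the image. By strict contraction this minimum is zero, and the fixed point is unique. Compactness and uniqueness imply that it depends continuously on $B$. The last assertion follows from uniqueness.
\end{proof}

\begin{lemma}[Parametrization by Shapes]\label{cell}
The principal hyperbolic component containing $\omega$ is open in $\M$. The decomposition $T$ is constant on it, and the shapes map it homeomorphically onto $\B$. In particular, it has exactly one center.
\end{lemma}

\begin{proof}
Start the surgery from $g_\omega$, and let $s(B)\in\M$ be the Green form of $g_{B,\nu(B)}$. For $\gamma=1$ no correction $\nu$ is needed. The marking is given by $\Phi$, followed for $\gamma\geq2$ by an isotopy inside the discs $g^{-1}(E)/\Gamma$ that matches the poles. The map $s:\B\to\M$ is continuous, and $s(B^0)=\omega$.

The form $s(B)$ has decomposition $T(\omega)$ and shapes $B$, so $s$ is injective. Both $\B$ and $\M$ are manifolds of dimension $4N$. By invariance of domain, $s$ is a homeomorphism onto an open set.

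Suppose that $s(B_k)$ converges to a principal form $\omega'$. By what we have just shown, applied to $\omega'$, the shapes stay in a compact set near $\omega'$. There are only finitely many ways to label them, so a subsequence of $B_k$ converges to some $B$, and $\omega'=s(B)$. Thus the connected set $s(\B)$ is open and closed in the set of principal forms.
\end{proof}

\section{Centers of Hyperbolic Components}\label{centers}

Uniqueness follows from Thurston's rigidity argument \cite{DH2}, applied equivariantly.

\begin{lemma}[Uniqueness of Centers]\label{unique}
Two centers $\omega_0,\omega_1\in\M$ with $T(\omega_0)=T(\omega_1)$ are equal.
\end{lemma}

\begin{proof}
Write $g_0,g_1$ for the maps and $X_0,X_1$ for the surfaces. Choose a homeomorphism $f_0:X_0\to X_1$ that is compatible with the markings, carries one Tischler graph to the other, and preserves $|w|$ on the rays. Then $f_0$ conjugates $g_0$ to $g_1$ on the graph. Let $f_t$ be an isotopy, relative to the vertices, from $f_0$ to the Teichm\"uller map $f_1$ of the surfaces punctured at the vertices. Lift $f_t$ to $\Omega$, and extend it to $\Ch$ by reflection, or by fixing $\infty$. Its values on $\partial\Omega$ do not depend on $t$.

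By Lemma \ref{structure}, we can define an equivariant homeomorphism $f_0'=g_1^{-1}\circ f_0\circ g_0$ of $\Omega$ face by face. It agrees with $f_0$ on the graph, so the two are isotopic relative to the graph.

The isotopy $f_t$ lifts to an equivariant isotopy $f_t'$, relative to the vertices, with $g_1\circ f_t'=f_t\circ g_0$. Over $\Omega$ this uses Lemma \ref{covering}, and over $E$ it uses condition (2) in the definition of principal maps. The two lifts fit together, because the maps $g_i$ are local homeomorphisms along $g_i^{-1}(E)$. The map $f_1'$ is isotopic to $f_1$ and has the same maximal dilatation. By Teichm\"uller's uniqueness theorem, $f_1'=f_1$. So $f_1$ conjugates $g_0$ to $g_1$.

If $f_1$ were not conformal, the line field of its quadratic differential would be $g_0$-invariant. Let $j\geq-1$ be the order of this differential at a vertex of local degree $d$. Comparing the indices of the line field and its pullback gives $j+2=d(j+2)$, which is impossible. So $f_1$ is conformal, and $f_1^*\omega_1=\omega_0$. The isotopy $f_t'$ preserves the correspondence between the components of $g_0^{-1}(E)$ and $g_1^{-1}(E)$. Hence $f_1$ is compatible with the markings relative to the poles.
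\end{proof}

For existence we use extremal length. For a multicurve $C$ on a Riemann surface $R$, let
\[
\EL_R(C)=\sup_\varrho\frac{\ell_\varrho(C)^2}{\operatorname{area}(\varrho)},
\]
where $\varrho$ runs over the conformal metrics and $\ell_\varrho(C)$ is the infimum of the total length in the homotopy class. We need the following case of \cite[Theorem 1]{KPT}.

\smallskip
\noindent\emph{Let $R$ and $\Sigma$ be the interiors of compact bordered Riemann surfaces of positive genus, and let $f:R\to\Sigma$ be an orientation-preserving homeomorphism. If $\EL_\Sigma(f(C))\le\EL_R(C)$ for all simple multicurves $C$, then $f$ is homotopic to a conformal embedding.}

\begin{lemma}[Existence of Centers]\label{exist}
Every admissible decomposition $T$ equals $T(\omega)$ for a center $\omega\in\M$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: A topological model.}\quad
Make each polygon of $T$ a regular Euclidean polygon with unit sides. This gives a flat cone metric and a Riemann surface $X=\Omega/\Gamma$, with $\Omega=\C$ or $\Hh$. Let $V$ be the set of centers of the polygons, and let $\G$ be the dual graph with straight edges.

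By admissibility, the lifted face $Q_v$ of $\G$ around a lifted vertex $v$ of $T$ is a Jordan domain. Its boundary is piecewise analytic without cusps. Define $F:\Omega\to\Ch$ equivariantly, so that on each $\overline{Q_v}$ it is a quasiconformal reflection onto $\Ch\setminus Q_v$ that fixes the boundary pointwise. Then $F$ is anti-quasiregular. Its only critical points are the lifts of the points $a\in V$. They are fixed, with local degree $d_a=k(a)-1$.

Let $X'$ be the surface $X$ with the complex structure in which $F$ becomes antiholomorphic. For small $\delta>0$, let $D_a$ be the set of points of the polygon $a$ at distance at least $\delta$ from its boundary. Let $D_a'$ be the component of $F^{-1}(D_a)$ that contains $a$. It is a closed disc covering $D_a$ with degree $d_a$. Put
\[
\Sigma=X\setminus\bigcup_aD_a,\qquad R=X'\setminus\bigcup_aD_a'.
\]
Both surfaces are isotopic to $X\setminus V$, and we use this to identify their multicurves. For a simple multicurve $C$ and an edge $e$ of $T$, let $m_e$ be the geometric intersection number of $C$ with the dual edge of $e$.

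\smallskip
\noindent\textbf{Step 2: An upper bound on \boldmath{$\Sigma$}.}\quad
Fix a large constant $c$. The surface $\Sigma$ consists of a rectangle $S_e$ along each edge $e$, of length $1-2c\delta$ and width $2\delta$, and of a polygonal piece at each vertex of $T$. Up to scale, the vertex pieces do not depend on $\delta$. Put $L=(1-2c\delta)/2\delta$. We claim that
\begin{equation}\label{upper}
\EL_\Sigma(C)\le(L+C_1)\sum_em_e^2,
\end{equation}
with $C_1$ independent of $\delta$ and $C$.

Divide $S_e$ lengthwise into $m_e$ equal bands. Identify each rescaled vertex piece, by a fixed bi-Lipschitz map, with a strictly convex polygon in which the ends of the rectangles are linearly parametrized, pairwise non-adjacent sides. Join the bands across these polygons by straight quadrilaterals, following a representative of $C$ in minimal position. This gives disjoint annuli around the components of $C$.

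On each annulus take the function that goes from $0$ to $1$ linearly across each band, and is constant on the straight segments joining corresponding points in the quadrilaterals. The rectangle $S_e$ contributes $Lm_e^2$ to the total Dirichlet integral. In the convex polygons the gradient is $O(\max_em_e)$, so they contribute $O(\sum m_e^2)$. By the length--area inequality, $\EL_\Sigma(C)$ is at most the total Dirichlet integral. This proves \eqref{upper}.

\smallskip
\noindent\textbf{Step 3: A lower bound on \boldmath{$R$}.}\quad
Lift an edge $e$ of $T$, and let $v,v'$ be its endpoints. Since $F$ exchanges the two sides of the dual edge, $R$ contains an anticonformal copy of $S_e$ across that edge. Give it the flat metric multiplied by $m_e/2\delta$. It then has area $Lm_e^2$, and contributes at least $Lm_e^2$ to the length of every representative of $C$.

There is additional room beyond the end of this copy. The map $F$ identifies the part of $R$ in $Q_v$ with the complement in $\Ch$ of $\overline{Q_v}$ and of the lifted discs $D_a$ at the corners of $Q_v$. In this picture, let $r$ be the flat distance to $v'$. Consider the part of $R$ given by
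\[
2c\delta<r<1/4,
\]
with the copy of $S_e$ removed. These regions are disjoint from each other and from all the copies of the rectangles. Here we use admissibility: distinct edges at $v$ have distinct other endpoints.

For each such $r$, the disc of radius $r$ about $v'$ meets the deleted discs in wedges that reach its boundary. So its intersection with $R$ is simply connected. One of its boundary arcs crosses $S_e$ and is isotopic to the dual edge of $e$. Every representative of $C$ must meet the other boundary arcs at least $m_e$ times in total. Otherwise, by pushing off the pieces with both ends on the first arc, we would get fewer than $m_e$ intersections with the dual edge.

Let $\Theta$ be the largest cone angle. Give the region the flat metric multiplied by $m_e/(\Theta r)$, and put $\Lambda=\Theta^{-1}\log(1/8c\delta)$. The region has area at most $\Lambda m_e^2$, and contributes at least $\Lambda m_e^2$ to the length. Summing over the edges, we obtain
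\begin{equation}\label{lower}
\EL_R(C)\geq(L+\Lambda)\sum_em_e^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 4: Straightening.}\quad
Fix $\delta$ so small that $\Lambda>C_1$. By \eqref{upper} and \eqref{lower}, the ratio $\EL_\Sigma/\EL_R$ is bounded by a constant less than one. This remains true when $R$ is slightly enlarged by shrinking the discs $D_a'$. The embedding theorem, applied to the enlarged surface, gives a conformal embedding $j$ of a neighborhood of $\overline R$ into $\Sigma$, in the given homotopy class. The complement of $j(R)$ in $X$ consists of closed discs $D_a''$, each containing $D_a$ in its interior.

We define an equivariant anti-quasiregular map $F_1$ in three pieces.
\begin{itemize}
\item Over $j(R)$, let $F_1=F\circ j^{-1}$.
\item On $D_a$, let $F_1$ be $z\mapsto\bar z^{d_a}/2$ in a Riemann coordinate centered at $a$.
\item On $D_a''\setminus D_a$, interpolate by a covering of degree $d_a$ onto $D_a\setminus F_1(D_a)$, with bounded dilatation.
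\end{itemize}
By construction, $F_1=F\circ\kappa$, where $\kappa$ lifts a homeomorphism of $X$ that is isotopic to the identity relative to $V$.

The map $F_1$ is antiholomorphic outside the lifted annuli $D_a''\setminus D_a$, and every orbit visits these at most once. Pull back the standard complex structure from the discs $D_a$, and keep the standard structure at the points that never reach them. This gives a structure of bounded dilatation that is invariant under $F_1$ and $\Gamma$. Integrating it yields a critically fixed equivariant map $g$. Each immediate basin contains only one critical point, so it is simply connected. Each face of $\G$ contains exactly one component of $F^{-1}(E)$. Thus $g$ is principal.

\smallskip
\noindent\textbf{Step 5: Identifying the graph.}\quad
Transport $\G$ and $\kappa$ to the dynamical plane of $g$. An edge $e_0$ of $\G$ has the preimage $e_1=\kappa^{-1}(e_0)$, which is homotopic to it as an arc in $Z$. After a preliminary homotopy, we may assume that all arcs in the homotopy from $e_0$ to $e_1$ consist of two radial segments in the basins, joined by a rectifiable path in $K$.

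Lift this homotopy repeatedly, to get arcs $e_k$ with $g(e_{k+1})=e_k$. By Lemma \ref{expansion}, the middle parts of these arcs and their tracks under the homotopies shrink geometrically. So the middle parts converge to a fixed point. The changes in the angles of the radial segments also decrease geometrically, and the limiting angles are fixed. Therefore $e_k$ converges to a union $e_\infty$ of two fixed rays with a common landing point. The rays are distinct, since the lifted edge has distinct endpoints. Moreover, $e_\infty$ is homotopic to $e_1$ in $Z'$.

Distinct edges $e_0$ give distinct limits. Indeed, two lifted edges of $\kappa^{-1}(\G)$ with the same endpoints enclose a face, and hence a point of $g^{-1}(E)$. So they are not homotopic in $Z'$.

The graph $\G$ has $\frac12\sum(d_a+1)$ edges. By Lemma \ref{expansion}(3), the limits therefore use every fixed ray exactly once. Thus $\G$ and $\G(g)$ are systems of disjoint arcs in $Z$ that are homotopic arc by arc. Such systems are isotopic, up to the order of parallel arcs \cite[Chapters 1--2]{FM}.

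In particular, the faces of $\G(g)$ are discs. If $\gamma\ge2$, apply Lemma \ref{skinning} with $B=B^*$ to make the group Fuchsian. We obtain a center whose Tischler graph is homeomorphic to $\G$ as a graph in an oriented surface. With a suitable marking, its decomposition is $T$.
\end{proof}

\section{Maximal Regions and the Green's Function}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{structure} and \ref{cell}, every principal hyperbolic component is open, carries an admissible decomposition, is parametrized by shapes, and has exactly one center. By Lemmas \ref{unique} and \ref{exist}, every admissible decomposition belongs to exactly one center. The graph and the shapes are defined without reference to the marking, which gives equivariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
By Lemma \ref{count}, a form has $5N$ zeros exactly when there are $2N$ attracting fixed points modulo $\Gamma$. In that case each immediate basin contains exactly one critical point, and this point is simple. The basin is an increasing union of preimage components of a small disc. Each of these is a branched covering of the previous one with at most one critical point, so each is a disc. Hence the basin is simply connected and has degree two. So $\omega$ is principal and $T(\omega)$ is a triangulation. Conversely, a triangulation has $2N$ triangles, each of which gives an attracting fixed point.

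It remains to note that admissible triangulations exist, so that $5N$ is attained. For $n=1$ this follows from the next lemma. Further vertices can be added by coning inside triangles, which preserves admissibility.
\end{proof}

\begin{lemma}[Admissibility]\label{transitive}
A triangulation whose automorphisms act transitively on the vertices is admissible. If $n=1$, every polygonal decomposition is admissible.
\end{lemma}

\begin{proof}
Suppose that the lifted triangulation has a cycle of length at most two. It bounds a closed disc $D$. This disc has an interior vertex, since a triangulated disc with $k$ sides and no interior vertex has $k-2$ triangles. Some lifted automorphism $A$ moves a vertex of the cycle to this interior vertex. All edges of the image cycle end there, so $A(D)$ is a proper subset of $D$. But the two discs contain the same number of triangles, a contradiction.

If $n=1$, any polygonal decomposition can be refined to a triangulation that contains a prescribed diagonal. The second assertion therefore follows from the first.
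\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperelliptic}]
At a point of $\T^\iota$ the involution is realized conformally, and
\[
\omega_G=\tfrac12|X|\,\partial\bigl(G(\cdot,p)+G(\cdot,\iota p)\bigr)
\]
is an invariant Green form. Any other invariant Green form has the same weights $c_i$ in \eqref{greenform}, so it differs from $\omega_G$ by an invariant holomorphic differential. This differential is zero, because $X/\iota$ is a sphere. Thus $\omega_G$ identifies $\T^\iota$ with the fixed locus of $\iota$ in $\M$.

By Theorems \ref{main} and \ref{maximal} and Lemma \ref{transitive}, the maximal locus in $\T^\iota$ is the disjoint union, over the invariant triangulations $T$, of the sets of $\iota$-invariant assignments of shapes. A non-trivial orientation-preserving involution cannot preserve a triangle. So $\iota$ pairs the $2N$ triangles of $T$, and the invariant assignments form the cell $\mathcal P_3^N\cong\mathbb R^{2N}$.

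The quotient of the dual graph of $T$ by $\iota$ is a graph on the sphere whose complement is a single disc. It is therefore a plane tree, with $N$ trivalent vertices and $N+2$ leaves. The leaves are the images of the fixed points of $\iota$ outside $P$. Conversely, such a tree determines the double cover and an invariant triangulation, uniquely up to homeomorphisms commuting with $\iota$. These trees are dual to the triangulations of a regular $(N+2)$-gon, taken up to rotation.
\end{proof}

\begin{remark}
For $\gamma=n=1$, the decompositions consist of two triangles or of one quadrilateral, and all are $\iota$-invariant. The invariant shapes are then given by one triangle or by one parallelogram. These correspond to the two Blaschke spaces of \cite{BMMS}, with centers at the hexagonal and the square torus.
\end{remark}

\end{document}
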